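# MATURITY RANDOMIZATION OF ORDER TWO FOR STOCHASTIC CONTROL PROBLEMS

Claude

*Autonomous unpublished manuscript*

How accurately can a finite-horizon control problem be solved by means of $N$ infinite-horizon ones? For nondegenerate diffusions in any dimension, with controlled volatility, optional stopping and a Hölder payoff, we show that the answer is $N^{-2}$ up to a logarithmic factor. The algorithm is Carr's maturity randomization, corrected at regular intervals by a fixed linear combination of its iterates. No smoothness of the value function or of the optimal policy is assumed, and no method built from $N$ such problems and linear combinations has a better order. The main step shows that the bounds of Bouchard, El Karoui and Touzi [*Ann. Appl. Probab.* **15** (2005) 2575–2605] survive the correction, while the standard deviation of the random maturity drops from $N^{-1/2}$ to almost $N^{-1}$.

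**1. Introduction.** A time-homogeneous control problem becomes stationary when its maturity is an independent exponential variable. Carr [6] priced the American put by chaining $N$ problems of this kind. Bouchard, El Karoui and Touzi [5] extended the procedure to general control problems and proved its convergence, by enclosing the output between two values attached to a random maturity. They left open whether the randomization can be tuned to reduce the error.

In analytic terms, the procedure is the implicit Euler scheme for the Hamilton–Jacobi–Bellman equation. The general error bound for this scheme is $N^{-1/2}$ [7], and it improves to $N^{-1}$ for gradient flows in Hilbert spaces [16]. The bounds for monotone schemes in [1, 12] have orders below one. Moreover, a rational scheme which preserves positivity for all Markov generators and all step sizes has order at most one [4].

Schemes of higher order meet two difficulties. They are not monotone, and the Crank–Nicolson scheme can fail already in the uncertain volatility model [17]. Also, their truncation error involves derivatives which the value function need not have. The existing high-order estimates concern smooth or piecewise smooth solutions, mainly in one dimension [3] or under a Cordes condition [18]. For nonsmooth solutions, filtered schemes are known to retain the rate of the underlying monotone scheme [2]. We know of no earlier bound of order greater than one for general nondegenerate Bellman equations.

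In this paper we obtain the bound $N^{-2}(\log N)^{17}$ in the supremum norm, for all nondegenerate problems of control and stopping, and we show that the exponent two is optimal. The constant does not depend on the modulus of continuity of the coefficients or of the stopping reward. The power of the logarithm is not optimized, and the parameters of the algorithm are chosen to simplify the proof rather than for practical use.

Section 2 describes the algorithm and states the results. Section 3 extends the bounds of [5] to the corrected algorithm. There, monotonicity is replaced by a Harnack inequality in time which holds with an arbitrary killing rate. The rate and its optimality are derived in Section 4. Section 5 returns to the American put and to the uncertain volatility model.

**2. Solving control problems by corrected maturity randomization.**

2.1. *The control problems.* Let $A$ be a compact metric space. Let $\sigma,b,c,f$ be continuous functions on $\mathbb R^d\times A$, Lipschitz in $x$ uniformly in $a$, with values in $\mathbb R^{d\times d}$, $\mathbb R^d$, $\mathbb R$ and $\mathbb R$. Let $g$ be the stopping reward and $h$ the terminal payoff. We normalize the horizon and the size of the rewards to one, and assume, for some $\Lambda\ge1$, $H\geq 0$ and $\beta\in(0,1]$:

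(HE) $\Lambda^{-1}I\le\sigma\sigma^\top\le\Lambda I$, $\ |b|\le\Lambda$, $\ 0\le c\le\Lambda$ and $|f|\le1$.

(HP) $-1\le g\le h\le1$, $g$ is uniformly continuous, and $|h(x)-h(y)|\le H|x-y|^\beta$.

A control $\nu$ is an $A$-valued process, progressively measurable for the filtration of a $d$-dimensional Brownian motion $B$. Set
$$dX_t=b(X_t,\nu_t)\,dt+\sigma(X_t,\nu_t)\,dB_t,\qquad X_0=x,\qquad D_t:=e^{-\int_0^tc(X_s,\nu_s)ds}.$$
For a bounded function $\varphi$ and a stopping time $\theta$, define
$$Y^\nu_\varphi(t):=\int_0^tD_sf(X_s,\nu_s)\,ds+D_t\varphi(X_t),\qquad R^{\nu,\theta}_\varphi(t):=Y^\nu_g(\theta)1_{\theta<t}+Y^\nu_\varphi(t)1_{\theta\ge t}.$$
Let $\xi,\xi^1,\xi^2,\dots$ be independent standard exponential variables, independent of $B$. We write $\Gamma_r:=\xi^1+\dots+\xi^r$ and denote its density by $\gamma_r$. The values with fixed and with exponential maturity are
$$S_t\varphi(x):=\sup_{\nu,\theta}\mathbb E[R^{\nu,\theta}_\varphi(t)],\qquad J_\delta\varphi(x):=\sup_{\nu,\theta}\mathbb E[R^{\nu,\theta}_\varphi(\delta\xi)].$$
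Here either $\theta$ ranges over all stopping times, or stopping is not allowed and $\theta=\infty$. Computing $J_\delta\varphi$ is an infinite-horizon problem with discount rate $c+1/\delta$. Both operators are monotone, convex and nonexpansive for the supremum norm $\|\cdot\|$. We want to compute $S_1h$.

2.2. *The algorithm.* Carr's approximation of $S_1h$ is $J_{1/N}^Nh$. In our notation, Theorem 3.1 of [5] reads
$$\sup_{\nu,\theta}\mathbb E[R_\varphi^{\nu,\theta}(\delta\Gamma_N)]\le J_\delta^N\varphi(x)\le\mathbb E[S_{\delta\Gamma_N}\varphi(x)].\tag{2.1}$$
The correction removes most of the variance of the maturity. It depends on three integers $p,n,K\ge2$.

*Step* 1. Set
$$m:=p^7,\qquad q:=p^{13},\qquad \ell_j:=j^2p^4\quad(0\le j\le p).$$
Choose a signed mixture of Erlang laws which has the same first $p$ moments as the constant $m$:
$$\sum_{j=0}^pw_j\,\mathbb E[(\Gamma_{m-\ell_j})^i]=m^i,\qquad 0\le i\le p.\tag{2.2}$$
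Since $\mathbb E[(\Gamma_r)^i]=r(r+1)\cdots(r+i-1)$, this is a Vandermonde system and has a unique solution $(w_j)$.

*Step* 2. A *cycle* consists of $m$ steps of Carr's procedure followed by one correction:
$$\Phi_\delta\varphi:=\sum_{j=0}^pw_jJ_\delta^{m-\ell_j}\varphi .$$

*Step* 3. A *block* of length $\tau\le1$ consists of $n$ cycles, preceded and followed by $q$ uncorrected steps:
$$\Psi_\tau:=J_\delta^q\,\Phi_\delta^n\,J_\delta^q,\qquad \delta:=\frac{\tau}{nm+2q}.$$
We associate with it the random maturity
$$T:=\delta(nm+\Gamma_{2q}),\qquad\text{so that}\quad \mathbb E[T]=\tau,\quad \operatorname{Var}T=2q\delta^2\le\tau^2/n^2.\tag{2.3}$$

*Step* 4. We use $2K$ blocks, refined toward both ends of $[0,1]$. Let $\tau_1:=2^{-K}$, $\tau_i:=2^{i-2-K}$ for $2\le i\le K$, and $\tau_{2K+1-i}:=\tau_i$ for $1\le i\le K$. These lengths add up to one. The output is
$$\hat v:=\Psi_{\tau_{2K}}\cdots\Psi_{\tau_1}h.$$
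It requires $N=2K(np^7+2p^{13})$ infinite-horizon problems.

2.3. *The convergence results.* Throughout, $C$ denotes a constant depending only on $d$ and $\Lambda$. Our first result is the analogue of (2.1). In it, the $nm$ steps inside the cycles contribute no randomness to the maturity.

THEOREM 2.1. *Let* (HE) *and* (HP) *hold. There is $C$ with the following property. Let $p\ge C\log n$, let $\varphi$ be bounded and uniformly continuous, with $\varphi\ge g$ if stopping is allowed, and let $M:=1\vee\|\varphi\|$. Then*
$$\sup_{\nu,\theta}\mathbb E[R^{\nu,\theta}_\varphi(T)]-Me^{-p/C}\ \le\ \Psi_\tau\varphi(x)\ \le\ \mathbb E[S_T\varphi(x)]+Me^{-p/C}.$$

The main result of the paper is the following.

THEOREM 2.2. *Let* (HE) *and* (HP) *hold. There is $C$ such that, whenever $p\ge C\log(nK)$,*
$$\|\hat v-S_1h\|\le C\big(Kn^{-2}+(1+H)2^{-\beta K/2}\big).$$
*In particular, for $K=\lceil(4/\beta)\log_2n\rceil$ and $p=\lceil C\log(nK)\rceil$,*
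$$\|\hat v-S_1h\|\le C(d,\Lambda,\beta)\,(1+H)\,\frac{(\log N)^{17}}{N^2}.$$

An *$N$-step method* starts from $U_0=h$ and computes $U_i=J_{\delta_i}\psi_i$ for $1\le i\le N$, where $\psi_i$ is a linear combination of $1,U_0,\dots,U_{i-1}$. It returns a linear combination of $1,U_0,\dots,U_N$. The steps and coefficients may depend on $\Lambda$ and on the functions already computed, but the method has no other access to the model. Our algorithm is of this type. So are Carr's procedure and all its Richardson extrapolations.

THEOREM 2.3. *For every $N$-step method there is a problem without stopping, with $d=1$, $\Lambda=3$, smooth coefficients and $h(x)=\sin x$, on which the error is at least $1/(400(N+1)^2)$.*

**3. Bounds by a random maturity.** In this section $p$ is larger than a suitable constant $C$. We write $\eta$ for any quantity of the form $Ce^{-p/C}$. It may change from line to line, and it absorbs powers of $p$.

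3.1. *Reduction to regular problems.* We call a problem *regular* if:

- stopping is not allowed;
- the coefficients and all their $x$-derivatives are bounded uniformly in $a$;
- $\sigma$ and $b$ satisfy (HE) with $2\Lambda$ in place of $\Lambda$, and
$$c\ge0,\qquad |f|\le1+c.\tag{3.1}$$

Our estimates for regular problems will depend neither on $\sup c$ nor on the derivatives of the coefficients. They therefore pass to the general case by the following two approximations.

First, replace stopping by an additional control $r\in[0,\bar r]$, with discount rate $c+r$ and running reward $f+rg$. This is randomized stopping; see [10], Chapter 3. Condition (3.1) holds. An intensity $r$ is a mixture of the stopping times $\inf\{t:\int_0^tr>y\}$, so the new values do not exceed the old ones. Conversely, the intensity $\bar r1_{t\geq\theta}$ stops at $\theta$ plus an independent exponential delay of mean $1/\bar r$. Since $g$ is uniformly continuous, the new values converge uniformly to $J_\delta\varphi$ as $\bar r\to\infty$. If $\varphi\ge g$, the same holds for $S_t\varphi$ and for the supremum in Theorem 2.1.

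Second, mollify the coefficients and the payoff in $x$. The values converge uniformly, by the usual stability estimate for stochastic differential equations. In both approximations the output of the algorithm converges too, because it results from finitely many nonexpansive maps and fixed linear combinations.

Until Section 4.3 the problem is regular. Put
$$L^a:=\tfrac12\operatorname{tr}(\sigma\sigma^\top(\cdot,a)\nabla^2)+b(\cdot,a)\cdot\nabla,\qquad \mathcal L^a:=L^a-c^a,$$
where $c^a:=c(\cdot,a)$, and let $f^a:=f(\cdot,a)$. We use the same notation when $a$ is a Borel feedback.

We need the Evans–Krylov theorem in the following form; see [11], Chapter 6, and [19]. There is $\alpha\in(0,1)$ such that $J_\delta$ and $S_t$ preserve $\mathcal C:=C_b^{2,\alpha}(\mathbb R^d)$. For $\varphi\in\mathcal C$, the functions $V=J_\delta\varphi$ and $u(t)=S_t\varphi$ are the bounded classical solutions of
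$$V-\varphi=\delta\max_a(\mathcal L^aV+f^a),\qquad u_t=\max_a(\mathcal L^au+f^a),\quad u(0)=\varphi.\tag{3.2}$$
The functions $u,u_t,\nabla u,\nabla^2u$ are bounded and uniformly continuous on bounded time intervals, and their norms grow at most linearly in $t$. These facts are used only qualitatively. By (3.1), if $M\ge1\vee\|\varphi\|$ then
$$|Y^\nu_\varphi(t)|\le M+t,\qquad \|S_t\varphi\|\le M+t,\qquad\|J_\delta\varphi\|\le M+\delta.\tag{3.3}$$

We also use the existence of diffusions with bounded, Borel, uniformly nondegenerate coefficients, as weak solutions ([10], Section 2.6) and as strong Markov families [9].

The only quantitative input is the Krylov–Safonov estimate [14]:

(KS) Let $X$ be an Itô process started at $x$, with diffusion matrix between $(4\Lambda)^{-1}I$ and $4\Lambda I$ and drift bounded by $4\Lambda$. Let $\rho\le6$, and let a Borel set $E$ fill a fraction at least $\omega>0$ of $[0,\rho^2]\times B_\rho(x)$. Then
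$$\mathbb E\int_0^{\rho^2}1_E(s,X_s)\,ds\ge\kappa_\omega\rho^2,$$
where $\kappa_\omega>0$ depends only on $d,\Lambda,\omega$. In particular, $(s,X_s)$ visits $E$ with probability at least $\kappa_\omega$.

For sets in $(1,2)\times B_1$, see [13], Theorem 3.1. The above form follows by selecting a dyadic time slice, of length comparable to $\rho^2$, in which $E$ fills a fraction $\omega/2$, and then rescaling time and space. Balls are closed throughout.

3.2. *The weights.*

LEMMA 3.1. (i) $\sum_{j\ge1}|w_j|\le C/p$.

(ii) *For $r\ge q$ and $0\le\ell\le p^6$, we have $\int(\gamma_r-2\gamma_{r+\ell})^+\le e^{-p/32}$.*

(iii) $\int\big|\sum_jw_j\gamma_{q+m-\ell_j}(s)-\gamma_q(s-m)\big|\,ds\le(C/p)^{p+1}$.

PROOF. 1. For a polynomial $P$, let $\mathsf F[P]:=e^m\sum_{r\ge0}\frac{(-m)^r}{r!}P(m+r)$. If $P(t)=(m-t)(m-t+1)\cdots(m-t+i-1)$, then $\mathsf F[P]=m^i$. Thus (2.2) says that $\sum_jw_jP(\ell_j)=\mathsf F[P]$ whenever $\deg P\le p$. For $j\ge1$ this gives
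$$w_j=\mathsf F[P_j],\qquad P_j(t):=\frac t{\ell_j}\prod_{1\le l\le p,\ l\ne j}\frac{1-t/\ell_l}{1-j^2/l^2}.$$
We have
$$\prod_{l\neq j}|1-j^2/l^2|=\frac{(p-j)!\,(p+j)!}{2(p!)^2}\ge\frac12,\qquad \sum_{l\ge1}\frac1{\ell_l}\le\frac2{p^4}.$$
So $P_j(0)=0$, and the coefficient of $t^i$ in $P_j$ has modulus at most $j^{-2}(2/p^4)^i/(i-1)!$.

Next, $\sum_i\mathsf F[t^i]z^i/i!=\exp(m(1+z-e^z))$. Hence $\mathsf F[t]=0$, and Cauchy's estimate on $|z|=m^{-1/2}$ gives $|\mathsf F[t^i]|\le e\,i!\,m^{i/2}$. Therefore
$$|w_j|\le ej^{-2}\sum_{i\ge2}i(2/\sqrt p)^i\le C/(pj^2),$$
which proves (i).

2. We have $\gamma_{r+\ell}(s)/\gamma_r(s)\ge(s/(r+\ell))^\ell$. This is at least $1/2$ if $s\ge(r+\ell)(1-\frac12p^{-6})$, and hence if $s\ge r(1-\frac14p^{-6})$. Assertion (ii) follows from the bound $\mathbb P[\Gamma_r\le r(1-y)]\le e^{-ry^2/2}$.

3. Let $Z_j:=\Gamma_{m-\ell_j}-m$, so that $\gamma_{q+m-\ell_j}(s)=\mathbb E[\gamma_q(s-m-Z_j)]$. By (2.2) and Taylor's formula, the integral in (iii) is at most
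$$\|\gamma_q^{(p+1)}\|_{L^1}\sum_j|w_j|\frac{\mathbb E|Z_j|^{p+1}}{(p+1)!}.$$
Write $\gamma_q$ as a convolution of $p+1$ densities $\gamma_r$ with $r\ge p^{12}/2$. Since $\|\gamma_r'\|_{L^1}=2\max\gamma_r\le Cr^{-1/2}$, the first factor is at most $(Cp^{-6})^{p+1}$.

For $|z|\le1/2$ we have $\mathbb E[e^{z(\Gamma_r-r)}]\le e^{rz^2}$. Hence $\mathbb E[e^{|Z_j|/p^5}]\le6e^p$, and each quotient above is at most $6e^pp^{5(p+1)}$. This proves (iii). □

REMARK 3.1. Suppose that $\delta(q+m)\le1$ and $|y(s)|\le CM(1+\delta s)$. By the Cauchy–Schwarz inequality, the integral of $|y|$ against the integrand of (iii), or against that of (ii) with $r\le q+m$, is at most $\eta M$.

3.3. *A Harnack inequality in time.* The negative weights in $\Phi_\delta$ are small and act on earlier iterates. They do no harm to a nonnegative sequence $(e_i)$ whose earlier terms are dominated by its last term. The next lemma provides this domination up to an exponentially small error, however large the discount rate is.

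LEMMA 3.2. *There is $\kappa=\kappa(d,\Lambda)\in(0,1/2]$ with the following property. Let $1\le\ell\le m$, $\ell\delta\le1$ and $\varepsilon\ge0$. For $\ell<i\le m$, let $\mathcal L_i$ be the operator $\mathcal L^a$ of some Borel feedback. Let $e_0,\dots,e_m\ge0$ and $z_\ell,\dots,z_m$ be functions in $C_b^2$ such that*
$$e_i-\delta\mathcal L_ie_i\ge e_{i-1},\qquad z_i-\delta\mathcal L_iz_i\le z_{i-1}\qquad(\ell<i\le m),$$
$$z_i\le\kappa e_{i-\ell}-e_i+\varepsilon\qquad(\ell\le i\le m).$$
*Then $z_m\le\varepsilon+Ce^{-m/(C\ell)}\|z_\ell^+\|$.*

PROOF. Since $c\ge0$, we may replace $z_i$ by $z_i-\varepsilon$ and assume that $\varepsilon=0$.

1. Consider a process $(I_s,X_s)$ in which the index $I$ stays at $l$ for a time $\delta\xi^l$ and then moves to $l-1$. While $I=l$, the component $X$ is a diffusion with the drift and volatility of $\mathcal L_l$. Let $D$ be the corresponding discount factor. By Itô's formula, until $I$ reaches $\ell$, the process $D_se_{I_s}(X_s)$ is a supermartingale and $D_sz_{I_s}(X_s)$ is a submartingale. In particular, $Z_i:=\|z_i^+\|$ is nonincreasing in $i$. It suffices to show that
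$$Z_i\le(1-2\kappa^2)Z_{i-2\ell}\qquad\text{for }3\ell\le i\le m.\tag{3.4}$$
Fix such an $i$ and a point $x$. Let $O$ be the ball of radius $\sqrt{\ell\delta}$ around $x$, and let $\zeta$ be the time at which $I$ reaches $i-2\ell$.

2. Start the process from $(j,y)$, with $i-2\ell<j\le i$ and $y\in O$. Let $E_l\subset O$, $i-2\ell<l\le j$, be closed sets with $\sum_l|E_l|\ge\ell|O|/2$. We claim that, for a suitable $\kappa(d,\Lambda)$,
$$\mathbb P[X_s\in E_{I_s}\text{ for some }s<\zeta]\ge2\kappa.\tag{3.5}$$
By the Paley–Zygmund inequality, $\sum_l\xi^l|E_l|\ge\ell|O|/4$ with probability at least $1/8$. By Markov's inequality, $\sum_l\xi^l>32\ell$ with probability at most $1/16$. Take $\rho^2=32\ell\delta$. With probability at least $1/16$, the set $\{(s,x'):s<\zeta,\ x'\in E_{I_s}\}$ therefore lies in $[0,\rho^2]\times B_\rho(y)$ and fills a fraction at least $\omega:=32^{-1-d/2}/4$ of it.

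Conditionally on $(\xi^l)$, this set is deterministic and $X$ is an Itô process. So (KS) gives (3.5) with $\kappa=\kappa_\omega/32$.

3. Let $\mu\ge0$ be a median of $(l,y)\mapsto e_l(y)$ on $\{i-2\ell<l\le i-\ell\}\times O$. The sets
$$E':=\{(l,y):i-2\ell<l\le i-\ell,\ y\in O,\ e_l(y)\ge\mu\},$$
$$E:=\{(j,y):i-\ell<j\le i,\ y\in O,\ e_{j-\ell}(y)\le\mu\}$$
both have measure at least $\ell|O|/2$.

Start from $(j,y)\in E$. If $\mathbb E[D_\zeta]\le1-\kappa$, the submartingale property gives $z_j(y)\le(1-\kappa)Z_{i-2\ell}$. Otherwise, stop the supermartingale when it hits $E'$. By (3.5),
$$e_j(y)\ge\mu\,\mathbb E[D_\zeta1_{\{E'\text{ is hit}\}}]\ge\mu\big(2\kappa-\mathbb E[1-D_\zeta]\big)\ge\kappa\mu\ge\kappa e_{j-\ell}(y),$$
so that $z_j(y)\le0$. In both cases, $z\le(1-\kappa)Z_{i-2\ell}$ on $E$.

Finally, start from $(i,x)$ and stop on hitting $E$ or at $\zeta$. The submartingale property and (3.5) give $z_i(x)\le(1-2\kappa^2)Z_{i-2\ell}$. This proves (3.4). □

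3.4. *Proof of Theorem* 2.1. We write $J=J_\delta$ and $\Phi=\Phi_\delta$, and first record the two facts behind (2.1).

Let $u(t)=S_t\varphi$ with $\varphi\in\mathcal C$. Given $t,\varepsilon\ge0$ and a probability $\pi$ on $\mathbb R_+$ with finite mean, set
$$W_i^\pi:=\varepsilon+\int\mathbb E[u(t+\delta s+\delta\Gamma_i)]\,\pi(ds).$$
Averages of solutions are supersolutions, as in [12]. More precisely, (3.2) and the identity $\mathbb E[u(r+\delta\xi)]-u(r)=\delta\mathbb E[u_t(r+\delta\xi)]$ give
$$W_i^\pi-W_{i-1}^\pi\ge\delta(\mathcal L^aW_i^\pi+f^a)\qquad\text{for all }a.\tag{3.6}$$
By Itô's formula, $JW^\pi_{i-1}\le W^\pi_i$. Hence
$$\psi\le W_0^\pi\quad\Longrightarrow\quad J^i\psi\le W_i^\pi.\tag{3.7}$$

Next, for $\psi\in\mathcal C$ and any control $\nu$, Itô's formula and (3.2) give $\delta\frac d{dt}\mathbb E[Y^\nu_{J\psi}(t)]\le\mathbb E[Y^\nu_{J\psi}(t)]-\mathbb E[Y^\nu_\psi(t)]$. Multiplying by $e^{-t/\delta}$ and integrating, we obtain
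$$\mathbb E[Y^\nu_{J\psi}(t)]\ge\mathbb E[Y^\nu_\psi(t+\delta\xi)],\qquad t\ge0.\tag{3.8}$$

The next lemma shows that, once the maturity contains the term $\delta\Gamma_q$, a cycle shifts it by the deterministic amount $m\delta$.

LEMMA 3.3. *Let $\delta(q+m)\le1$, $t\in[0,1]$, $\varphi,\psi\in\mathcal C$, $M\ge1\vee\|\psi\|$ and $u=S_\cdot\varphi$.*

(i) $\|\Phi\psi\|\le(1+\eta)M+m\delta$.

(ii) *If $\|\varphi\|\le M$ and $\psi\le\mathbb E[u(t+\delta\Gamma_q)]+\varepsilon$ with $\varepsilon\ge0$, then*
$$\Phi\psi\le\mathbb E[u(t+m\delta+\delta\Gamma_q)]+\varepsilon+\eta M.$$

(iii) *For every $x$ and $\nu$,*
$$\mathbb E[Y^\nu_{\Phi\psi}(t+\delta\Gamma_q)]\ge\mathbb E[Y^\nu_\psi(t+m\delta+\delta\Gamma_q)]-\eta M.$$

PROOF. Let $V_i:=J^i\psi$, and let $a_i$ be a Borel feedback attaining the maximum in the equation for $V_i$. Thus
$$V_i-V_{i-1}\ge\delta(\mathcal L^aV_i+f^a)\quad\text{for all }a,\qquad\text{with equality for }a=a_i.\tag{3.9}$$
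Below, $\ell$ is any of $\ell_1,\dots,\ell_p$, so that $m/\ell\ge p$. By Lemma 3.1(i) and $\sum_j w_j=1$, every nonnegative sequence $(e_i)$ satisfies
$$\kappa e_{m-\ell}\le e_m+\eta M\ \text{ for all such }\ell\quad\Longrightarrow\quad\sum_jw_je_{m-\ell_j}\ge-\eta M.\tag{3.10}$$

1. Put $M_i:=M+i\delta$ and $e_i^\pm:=M_i\pm V_i$. These functions are nonnegative by (3.3). The functions $k_i^{\pm,a}:=\delta(1+c^aM_i\pm f^a)$ are nonnegative and nondecreasing in $i$, by (3.1). From (3.9),
$$e_i^+-e_{i-1}^+-\delta\mathcal L^ae_i^+\ge k_i^{+,a},\qquad e_i^--e_{i-1}^--\delta\mathcal L^ae_i^-\le k_i^{-,a},$$
with equality for $a=a_i$. It follows that Lemma 3.2 applies to $e^\pm$ and $z_i=\kappa e^\pm_{i-\ell}-e_i^\pm$. For the upper sign take $\mathcal L_i=\mathcal L^{a_{i-\ell}}$, and for the lower sign take $\mathcal L_i=\mathcal L^{a_i}$. Since $\sum_jw_jM_{m-\ell_j}=M+m\delta$ by (2.2), assertion (i) follows from (3.10).

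2. Let $W_i:=W_i^{\gamma_q}$ and $e_i:=W_i-V_i$. Then $e_i\ge0$ by (3.7). With $\mathcal L_i=\mathcal L^{a_i}$, we have $e_i-\delta\mathcal L_ie_i\ge e_{i-1}$ by (3.6) and (3.9).

The function $\Delta:=\gamma_{q+\ell}-\kappa\gamma_q$ has integral $1-\kappa$, and its negative part satisfies $\Delta^-\le(\gamma_q-2\gamma_{q+\ell})^+$. Let $\pi$ be the probability density proportional to $\Delta^+$. Then $\pi\le2\gamma_{q+\ell}$ and $(1-\kappa)\pi-\Delta=\Delta^--\pi\int\Delta^-$. Lemma 3.1(ii) and Remark 3.1 give
$$\|(1-\kappa)W^\pi_{i-\ell}-(W_i-\kappa W_{i-\ell})\|\le\eta M,\qquad\ell\le i\le m.$$
Consequently,
$$z_i:=V_i-\kappa V_{i-\ell}-(1-\kappa)W^\pi_{i-\ell}$$
differs from $\kappa e_{i-\ell}-e_i$ by at most $\eta M$.

Use (3.6) and (3.9) with $a=a_i$ for the three terms of $z_i$. The running rewards cancel, and we get $z_i-\delta\mathcal L_iz_i\le z_{i-1}$. Also $z_\ell\le CM$. Lemma 3.2 now yields $\kappa e_{m-\ell}\le e_m+\eta M$. By (3.10),
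$$\Phi\psi\le\sum_jw_jW_{m-\ell_j}+\eta M.$$
Assertion (ii) follows from Lemma 3.1(iii) and Remark 3.1.

3. Let $y_i(s):=\mathbb E[Y^\nu_{V_i}(t+\delta s)]$ and $r_i(s):=y_i(s)-\mathbb E[y_{i-1}(s+\xi)]$. Both are bounded by $CM(1+\delta s)$, and $r_i\ge0$ by (3.8). Since $Y^\nu_\psi$ is affine in $\psi$, iterating the definition of $r_i$ gives
$$\mathbb E[Y^\nu_{\Phi\psi}(t+\delta\Gamma_q)]=\sum_jw_j\mathbb E[y_0(\Gamma_{q+m-\ell_j})]+\sum_{i=1}^m\ \sum_{j:\,\ell_j\le m-i}w_j\mathbb E[r_i(\Gamma_{q+m-\ell_j-i})].$$
By Lemma 3.1(iii) and Remark 3.1, the first sum is at least $\mathbb E[y_0(m+\Gamma_q)]-\eta M$. By Lemma 3.1(i), (ii) and Remark 3.1, each inner sum of the second term is at least
$$\Big(w_0-2\sum_{j\ge1}|w_j|\Big)\mathbb E[r_i(\Gamma_{q+m-i})]-\eta M\ge-\eta M.$$
There are $m=p^7$ such sums, so (iii) follows. □

PROOF OF THEOREM 2.1. By Section 3.1, we may assume that the problem is regular and $\varphi\in\mathcal C$. If $p\ge C\log n$ with $C$ large, then $n\eta\le e^{-p/C}$. By (3.3) and Lemma 3.3(i), all functions computed in the block are bounded by $CM$.

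With $\pi$ the Dirac mass at zero, (3.7) gives $J^q\varphi\le\mathbb E[u(\delta\Gamma_q)]$. Applying Lemma 3.3(ii) $n$ times, we get
$$\Phi^nJ^q\varphi\le\mathbb E[u(nm\delta+\delta\Gamma_q)]+n\eta M.$$
Another use of (3.7) gives the upper bound.

For the lower bound, use (3.8) $q$ times, then Lemma 3.3(iii) $n$ times, and then (3.8) $q$ more times:
$$\begin{aligned}\Psi_\tau\varphi(x)&\ge\mathbb E[Y^\nu_{\Phi^nJ^q\varphi}(\delta\Gamma_q)]\\&\ge\mathbb E[Y^\nu_{J^q\varphi}(nm\delta+\delta\Gamma_q)]-n\eta M\\&\ge\mathbb E[Y^\nu_\varphi(T)]-n\eta M.\qquad\square\end{aligned}$$

**4. The rate of convergence.** It remains to show that a random maturity costs its variance rather than its standard deviation. A two-sided bound on $u_{tt}$ is not available, and we shall only use a lower bound. In Sections 4.1 and 4.2, $u=S_\cdot\varphi$ with $\varphi\in\mathcal C$, and $M=1\vee\|\varphi\|$.

4.1. *Regularity in time.* We call $z$ a *subsolution* if it is a uniform limit of functions $z^k\in C_b^{1,2}$ which satisfy $z_t^k\le\mathcal L^{a_k}z^k$ for some Borel feedbacks $a_k(t,x)$. The difference of two solutions of the parabolic equation in (3.2) is a subsolution: use a feedback which is optimal for the first one. Hence $u_t$ and $-u_t$ are subsolutions.

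LEMMA 4.1. *There is $\vartheta=\vartheta(d,\Lambda)\in(0,1/2]$ with the following property. Let $z$ be a subsolution on $[0,\tau]\times\mathbb R^d$, with $\tau\le3$ and $P:=\sup tz(t,x)>0$. Then there is a point $(t,x)$ such that $z\ge P/(2t)$ on at least nine tenths of*
$$Q:=[t-\vartheta t,t]\times B_{\sqrt{\vartheta t}}(x).$$

PROOF. Choose $(t,x)$ with $tz(t,x)\ge(1-\vartheta)P$. On $[t-\vartheta t,t]\times\mathbb R^d$ we have $z\le P/((1-\vartheta)t)$. Suppose that $\{z\le P/(2t)\}$ fills one tenth of $Q$. Stop the submartingale $D_sz^k(t-s,X_s)$ on hitting this part of $Q$, or at time $\vartheta t$, and let $k\to\infty$. By (KS),
$$1-\vartheta\le\frac{\kappa_{1/10}}2+\frac{1-\kappa_{1/10}}{1-\vartheta}.$$
This is false for small $\vartheta$. □

PROPOSITION 4.1. *We have $|u_t|\le CM/(t\wedge1)$ for $t>0$. Moreover, for every $x$, $u_{tt}(\cdot,x)\ge-CM/t^2$ on $(0,3)$ in the sense of distributions.*

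PROOF. 1. Let $P:=\sup_{t\le1}t\|u_t(t)\|$, and apply Lemma 4.1 to whichever of $z=\pm u_t$ gives this supremum. On $Q$ we have $|z|\le2P/t$, so the mean of $z$ over $Q$ is at least $(\frac9{20}-\frac2{10})P/t$. Integrating first in time shows that this mean is at most $4M/(\vartheta t)$. Hence $P\le CM$. For $t>1$, note that $\|u_t(t)\|$ is nonincreasing because $S_t$ is nonexpansive.

2. The following observation is a variant of an argument of Lin [15]. Let $\zeta\in C_b^{1,2}$ satisfy $0\le\zeta\le3$ and $\zeta_t\le L^a\zeta$ on $[t-\rho^2,t]\times\mathbb R^d$, where $a$ is a feedback and $\rho\le6$. Then
$$|\zeta_t|\le C\rho^{-2}\quad\text{on at least nine tenths of }[t-\rho^2,t]\times B_\rho(x).\tag{4.1}$$
Indeed, let $k=3/2$ where $\zeta_t\ge0$, and $k=1/2$ elsewhere. Then $kL^a\zeta-\zeta_t\ge|\zeta_t|/2$. Itô's formula for a diffusion generated by $kL^a$ gives $\mathbb E\int_0^{\rho^2}|\zeta_t|(t-s,X_s)\,ds\le6$. Now (4.1) follows from (KS).

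3. Fix $0<s\le t_0\le3/2$. On $[t_0,2t_0]$, define
$$y(t):=\frac1{s^2}\int_0^s\big(u(t+r)-u(t)\big)\,dr,\qquad z:=-y_t=-\frac{u(t+s)-u(t)-su_t(t)}{s^2}.$$
By step 1, $|y|\le\bar y:=CM/t_0$.

Let $a(t,x)$ be optimal for $u$ in (3.2). Every difference $u(t)-u(t+r)$, with $r$ of either sign, satisfies $(\partial_t-\mathcal L^a)(u(t)-u(t+r))\le0$. The same inequality therefore holds for $-y$ and for
$$z^r:=s^{-2}\big[u(t)-u(t+s)+(s/r)(u(t)-u(t-r))\big],\qquad r>0.$$
As $r\downarrow0$, $z^r\to z$ uniformly.

Suppose that $P:=\sup(t-t_0)z>0$. Lemma 4.1, with time origin $t_0$, gives a cylinder $Q$ of radius $\rho$ and a level $\lambda=\vartheta P/\rho^2$. We have $z\ge\lambda/2$ on nine tenths of $Q$, and $z\le2\lambda$ everywhere during the time span of $Q$.

Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1/8,\infty)$. For small $r$, the functions
$$\zeta^1:=\chi(z^r/\lambda),\qquad\zeta^2:=\chi\big(z^r/\lambda-y/(4\bar y)\big)$$
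take values in $[0,3]$ during that time span. They satisfy $\zeta_t\le L^a\zeta$, because $\chi$ is convex, $c\ge0$, and $\chi'$ vanishes on the negative half-line.

By (4.1), there is a point of $Q$ at which $z\ge\lambda/2$ and $|\zeta^1_t|+|\zeta_t^2|\le C\rho^{-2}$. At this point both arguments of $\chi$ exceed $1/8$. Therefore
$$\frac{\lambda}{8\bar y}\le\frac z{4\bar y}=\zeta_t^2-\zeta_t^1\le C\rho^{-2}.$$
Thus $P\le C\bar y$, and $z(2t_0,\cdot)\le CM/t_0^2$. Since $t_0$ is arbitrary, the second assertion follows by letting $s\downarrow0$. □

4.2. *The cost of a random maturity.*

LEMMA 4.2. *Let $T$ be as in* (2.3).

(i) *If $\tau\le t_0\le2$, then $\sup_\nu\mathbb E[Y^\nu_{u(t_0)}(T)]\ge u(t_0+\tau,x)-CMn^{-2}$.*

(ii) *If $\psi\in\mathcal C$ and $\psi\le\mathbb E[u(T)]$, then $S_t\psi\le u(\tau+t)+CMn^{-2}$ for all $t\ge\tau/4$.*

PROOF. 1. Let $G(s,t):=\mathbb E[Y^\nu_{u(t)}(s)]$ and $s^*:=\tau+t_0/4$. By (3.2) and Itô's formula, $s\mapsto G(s,t-s)$ is nonincreasing. Given $\varepsilon>0$, the semigroup property allows us to choose $\nu$ with
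$$G(s^*,3t_0/4)\ge u(t_0+\tau,x)-\varepsilon.$$
On $[t_0/2,t_0]$, the function $G(s^*,\cdot)$ inherits both bounds of Proposition 4.1. Let $\lambda$ be its derivative at $3t_0/4$. For $|s-\tau|\le t_0/4$,
$$G(s,t_0)\ge G\big(s^*,\tfrac34t_0+s-\tau\big)\ge G\big(s^*,\tfrac34t_0\big)+\lambda(s-\tau)-CM\frac{(s-\tau)^2}{t_0^2}.$$
By (3.3) and $|\lambda|\le CM/t_0$, the inequality between the outer terms extends to all $s\ge0$, with a larger $C$. Integrating it against the law of $T$ proves (i).

2. The function $z(t):=S_t\psi-u(\tau+t)$ is a subsolution. Since $S_t$ is monotone and convex, $S_t\psi\le\mathbb E[u(T+t)]$. Hence
$$z(t)\le\mathbb E[\Theta(t,T-\tau)],\qquad\Theta(t,r):=u(\tau+t+r)-u(\tau+t)-ru_t(\tau+t).$$
By Proposition 4.1, the measure $u_{tt}(\cdot,x)$ has total variation at most $CM/\tau$ on $[\tau/2,5\tau/2]$. For $|r|\le\tau/2$ this gives
$$\int_0^\tau|\Theta(t,r)(x)|\,dt\le CMr^2/\tau.$$
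For $|r|>\tau/2$ with $r\ge-\tau$, the same bound follows from (3.3) and the bound on $u_t$. Consequently,
$$\int_0^\tau z^+(t,x)\,dt\le CM\tau n^{-2}\qquad\text{for every }x.$$
Let $P:=\sup_{t\le\tau,\,x}tz(t,x)$. If $P>0$, Lemma 4.1 shows that the last integral is at least $\frac9{20}\vartheta P$ for some $x$. Thus $z(\tau/4)\le CMn^{-2}$. The bound persists for $t\ge\tau/4$, because $S_t$ is monotone and nonexpansive. □

4.3. *Proof of Theorem* 2.2. We first take a regular problem and $h\in\mathcal C$ with $\|h\|\le1$. Set
$$u:=S_\cdot h,\qquad t_i:=\tau_1+\dots+\tau_i,\qquad\varphi_0:=h,\qquad\varphi_i:=\Psi_{\tau_i}\varphi_{i-1}.$$
For $p\ge C\log(nK)$, the factor $e^{-p/C}$ in Theorem 2.1 is at most $1/(Kn^2)$. That theorem and (3.3) then show that $\|\varphi_i\|\le C$ for all $i\le2K$.

1. *Lower bound.* Let $\varepsilon_0:=\|(u(2^{-K})-h)^+\|$. We have $\tau_i\le t_{i-1}+2^{-K}$ for all $i$. By induction, Theorem 2.1 and Lemma 4.2(i) give
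$$\varphi_i\ge u(t_i+2^{-K})-\varepsilon_0-Cin^{-2}.$$
By Proposition 4.1, $\hat v\ge u(1)-\varepsilon_0-C(Kn^{-2}+2^{-K})$.

2. *Upper bound.* Let $u^i(t):=S_{t-t_i}\varphi_i$ for $t\ge t_i$. By Theorem 2.1 and Lemma 4.2(ii),
$$u^i(t)\le u^{i-1}(t)+Cn^{-2}\qquad\text{for }t\ge t_i+\tau_i/4.$$
The times $t_i+\tau_i/4$ increase with $i$, because $\tau_{i+1}\ge\tau_i/2$. Take $i=2K-1$ and $\tau=2^{-K}=\tau_{2K-1}=\tau_{2K}$. Summing the inequalities gives $u^i\le u+CKn^{-2}$ on $[t_i+\tau/4,\infty)$.

Let $T$ be the maturity of the last block. Then $\mathbb P[T<\tau/4]\le2n^{-2}$ and $\mathbb E|T-\tau|\le2^{-K}$. By Theorem 2.1 and Proposition 4.1,
$$\hat v\le\mathbb E[u^i(t_i+T)]+Cn^{-2}\le\mathbb E[u(t_i+T)]+CKn^{-2}\le u(1)+C(Kn^{-2}+2^{-K}).$$

3. We have proved that
$$\|\hat v-S_1h\|\le C(Kn^{-2}+2^{-K})+\|(S_{2^{-K}}h-h)^+\|.$$
By Section 3.1, this inequality holds for the original problem. There $g\le h$ implies $R_h^{\nu,\theta}(t)\le Y_h^\nu(\theta\wedge t)$. So (HE) and (HP) give $S_th-h\le C(1+H)t^{\beta/2}$ for $t\le1$, which proves the first assertion.

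With the stated choice of $K$ and $p$, the error is $O((1+H)n^{-2}\log n)$ and $n\le N=O(n\log^8n)$. This proves the second assertion. □

4.4. *Optimality.* We embed in a control problem the integration of a convex function, a problem whose worst-case error is classical; see [8].

PROOF OF THEOREM 2.3. For a compact set $A\subset[-1,1]$, take
$$\sigma^2=2-a\sin x,\qquad b=\tfrac12a\cos x,\qquad c=0,\qquad f=-\tfrac14a^2.$$
For $\psi=k+y\sin x$ with $k,y\in\mathbb R$, we compute
$$\max_{a\in A}(\mathcal L^a\psi+f^a)=-y\sin x+G_A(y),\qquad G_A(y):=\tfrac14\big(y^2-\operatorname{dist}(y,A)^2\big).$$
With $y':=y/(1+\delta)$, it follows from (3.2) that
$$J_\delta\psi=k+\delta G_A(y')+y'\sin x,\qquad S_1h=e^{-1}\sin x+\int_{1/e}^1G_A(y)\,\frac{dy}y.$$
Thus an $N$-step method sees the model only through $N$ values of $G_A$.

Run the method with $A=[-1,1]$, and let $A'$ consist of the projections on $[-1,1]$ of the $N$ points at which $G_A$ is evaluated. Then $G_{A'}=G_A$ at these points, so the method returns the same function for $A'$ and for $A$. The set $A'$ divides $[1/e,1]$ into at most $N+1$ intervals. Hence the two true values differ by at least
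$$\frac14\int_{1/e}^1\operatorname{dist}(y,A')^2\,dy\ge\frac{(1-1/e)^3}{48(N+1)^2}>\frac1{200(N+1)^2}.$$
One of the two errors is at least half of this. □

REMARK 4.1. (i) Tuning the exponential means alone cannot improve on order one. Take $A=\{0\}$ above and any $\delta_1,\dots,\delta_N$ with sum one. The error of $J_{\delta_N}\cdots J_{\delta_1}h$ is
$$\prod_i(1+\delta_i)^{-1}-e^{-1}\ge(1+1/N)^{-N}-e^{-1}\sim\frac1{2eN}.$$

(ii) Nondegeneracy cannot be dropped from Theorem 2.2. Let $\sigma=c=f=0$ and $b=1$. Up to an additive constant, an $N$-step method with fixed coefficients multiplies $e^{i\omega x}$ by a rational function of $\omega$ of degree at most $N$. The exact multiplier is $e^{i\omega}$. The real part of the rational function cannot alternate in sign at all of $\omega=\pi,2\pi,\dots,(2N+2)\pi$. So one of the Lipschitz payoffs $\omega^{-1}\sin\omega x$ has error at least $1/((2N+2)\pi)$.

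**5. Applications.**

5.1. *American puts.* Consider a Black–Scholes model with $d$ assets, an invertible volatility matrix and a nonnegative interest rate. Let $X$ be the vector of log-prices. The basket put payoff $g=h=(1-\sum_ik_ie^{x_i})^+$, with $k_i\ge0$, is bounded and Lipschitz. Theorem 2.2 therefore gives the error $O(N^{-2}\log^{17}N)$, uniformly in the initial prices. The case $d=1$ is Carr's problem. The result holds equally when volatilities and correlations are controlled within a compact nondegenerate set, and it uses no information on the exercise boundary.

5.2. *Hedging in the uncertain volatility model.* In logarithmic coordinates, the model of [5], Section 5.1, has $A=[\sigma_1,\sigma_2]$ with $\sigma_1>0$, $\sigma=a$, $b=-a^2/2$ and $c=f=0$. Theorem 2.2 applies to every bounded payoff which is Hölder in the log-price, whatever its number of inflection points.

The digital payoff $1_{x\ge0}$ is covered as well. Let $h_\varepsilon(x):=1\wedge(1+x/\varepsilon)^+$ and $v_\varepsilon:=S_1h_\varepsilon$. By translation invariance, the digital price lies between $v_\varepsilon(x-\varepsilon)$ and $v_\varepsilon(x)$. By the Hölder estimate of [14], these differ by at most $C\varepsilon^\alpha$ for some $\alpha(\Lambda)>0$. Apply the algorithm to $h_\varepsilon$ with $\varepsilon=n^{-2/\alpha}$. The Lipschitz constant $H=1/\varepsilon$ is absorbed by taking $K$ to be a larger multiple of $\log n$, and the error is again $O(N^{-2}\log^{17}N)$.

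REMARK 5.1. As in [5], we count infinite-horizon problems and regard each as solved exactly. The closed formulas of [5] and [6] for these problems rely on the shape of the input function. We do not claim that the correction preserves this shape.
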